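\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rc}{R\Gamma_c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
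\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Endomorphism algebras of GGGRs in arbitrary characteristic]{On the endomorphism algebra of generalised Gelfand-Graev representations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G^F$ be a finite reductive group over $\F_q$, of characteristic $p$. For large $p$, Clarke has shown that the endomorphism algebra of the generalised Gelfand-Graev representation attached to a unipotent element $u$ has dimension a monic polynomial in $q$ of degree $\dim C_G(u)$. We prove this for every prime, including the bad primes, where the representations are those defined by Geck. There is no condition on the centre, and $q$ runs over the powers of $p$ with exponent in a residue class. More generally, the dimension of the space of homomorphisms between the representations attached to $u$ and $v$ is a monic polynomial with integer coefficients, of degree $(\dim C_G(u)+\dim C_G(v))/2$. Each root datum gives only finitely many polynomials, but an example in type $B_3$ shows that a bad prime can give new ones. Along the way we prove that cuspidal local systems on nilpotent coadjoint orbits are clean in every characteristic.
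\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a connected reductive group over $k=\bar\F_p$, with a Frobenius endomorphism $F$ defining an $\F_q$-structure. When $p$ is good, N.~Kawanaka (\cite{Ka1}, \cite{Ka2}) has constructed a generalised Gelfand-Graev representation $\Gamma_u$ of $G^F$ for each unipotent $u\in G^F$. In \cite{Cl} M.~C.~Clarke has proved that $\dim\End\Gamma_u$ is a monic polynomial in $q$ with rational coefficients, of degree $\dim C_G(u)$. Congruence conditions on $q$ are imposed in type $E_8$ and when the centre is disconnected. Outside the general linear and unitary groups, his proof rests on a character formula of G.~Lusztig (\cite{Lu92}, see also \cite{DLM}), and so requires $p$ to be large. J.~Taylor (\cite{Ta}) has since established that formula for acceptable primes, a class lying between the very good and the good primes. This makes Clarke's argument available for those primes too.

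More recently M.~Geck (\cite{Ge}) has extended the definition of these representations to bad characteristic. His work, together with that of J.~Dong and G.~Yang (\cite{DY}), determines the classes for which they exist. As far as we know, there is no analogue of Lusztig's formula in this setting, and the dimensions of the endomorphism algebras have not been described in general.

In this paper we remove all hypotheses on $p$ from Clarke's theorem. We also treat homomorphisms between two different representations and show that the coefficients are integers. Polynomiality turns out to hold even when the inducing character is degenerate, and we determine exactly when the endomorphism algebra has monic dimension. The polynomials in \cite{Cl} do not depend on the large prime $p$. We show that this feature fails at bad primes, even for adjoint groups.

We use no character formula. Mackey's formula expresses the dimension as the number of rational points of a variety $Z$, up to a power of $q$, and the degree and leading coefficient then follow from an argument with roots. (The definition of $Z$ is suggested by the connection with Slodowy slices found in \cite{Lu92}.) The main work lies in finding the eigenvalues of Frobenius on the cohomology of $Z$. For this we develop part of Lusztig's generalised Springer theory (\cite{Lu84}, \cite[\S 24]{Lu86}) for the dual of the Lie algebra, using hyperbolic localisation in the manner of P.~Achar (\cite{Ac}) and of L.~Rider and A.~Russell (\cite{RR}). We need cuspidal local systems to be clean. On the group this is a theorem of Lusztig (\cite{Lu86}, \cite{Lu12}), but in bad characteristic there is no Springer isomorphism with which to transfer it. Our proof takes from the classification of nilpotent orbits only the fact that they are finite in number.

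The rest of this section contains the definitions and the statements. In Section \ref{degree} we introduce $Z$ and find its dimension. In Section \ref{clean} we prove cleanness. In Section \ref{frob} we complete the proofs and work out the example in type $B_3$.

If $\lambda$ is a cocharacter of a connected reductive group $H$ and $V$ is an $H$-module, then $V(\lambda,n)$ denotes the $n$th weight space, and $V(\lambda,\ge n)$, $V(\lambda,>n)$ the evident sums of weight spaces. We write $P_\lambda=L_\lambda R_\lambda$ for the parabolic subgroup with Lie algebra $(\Lie H)(\lambda,\ge0)$, where $L_\lambda$ is the centraliser of $\lambda$ and $R_\lambda$ is the unipotent radical. Stabilisers $H_x$ are given their reduced structure. Representations of finite groups and sheaves have coefficients in $\Ql$, where $\ell\ne p$.

\subsection{The representations}

Fix a based root datum and an automorphism $F_0$ of it of finite order. For a prime $p$, let $G\supset B\supset T$ be the corresponding pinned group, split over $\F_p$, with simple roots $\Pi$, Weyl group $W$, Lie algebra $\g$ and root vectors $e_\alpha$. We regard $F_0$ as an automorphism of $G$. For $q=p^s$ we put $F=F_0F_q$, where $F_q$ is the split Frobenius endomorphism.

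A \emph{datum} is a pair $(\lambda,\xi)$, where $\lambda$ is a dominant cocharacter of $T$ fixed by $F_0$ and $\xi$ is a linear form on $\g(\lambda,2)$. We extend $\xi$ by zero on the other weight spaces, so that $\xi\in\g^*(\lambda,-2)$. Let $U_\lambda$ be the product of the root subgroups of weight at least $2$, and $\fu_\lambda=\g(\lambda,\ge2)$ its Lie algebra. The coordinates of weight $2$ give a $P_\lambda$-equivariant homomorphism $U_\lambda\to\g(\lambda,2)$, where $R_\lambda$ acts trivially on the target. Suppose that the datum is \emph{rational}, that is, $F(\xi)=\xi$. Composing this homomorphism with $\xi$ and a fixed non-trivial character of $\F_q$ gives a linear character $\psi_\xi$ of $U_\lambda^F$. We set
\[ I_{\lambda,\xi}=\Ind_{U_\lambda^F}^{G^F}\psi_\xi . \]

Now let $\lambda$ be the cocharacter of a weighted Dynkin diagram. Geck (\cite[Definition 3.4]{Ge}) imposes the following conditions, the first of which we have translated through the opposition automorphism.
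\begin{enumerate}
\item[(K1)] $G_\xi\subset P_{-\lambda}$.
\item[(K2)] The alternating form $\xi([\,\cdot\,,\cdot\,])$ on $\g(\lambda,1)$ is non-degenerate.
\end{enumerate}
When they hold there is a representation $\Gamma_{\lambda,\xi}$ of $G^F$, the \emph{generalised Gelfand-Graev representation}, such that
\begin{equation}\label{mult}
I_{\lambda,\xi}\cong q^{\dim\g(\lambda,1)/2}\cdot\Gamma_{\lambda,\xi}
\end{equation}
(\cite[\S 2.8]{Ge}). Kawanaka's representations in good characteristic are given by (\ref{mult}) with $\xi$ in the dense $L_\lambda$-orbit. The diagram determines a unipotent class of $G$, of the same dimension as in characteristic zero (cf.\ \cite[\S 3.1]{Ge}), and we say that $\Gamma_{\lambda,\xi}$ is attached to this class. For $u$ in the class we have
\begin{equation}\label{cent}
\dim C_G(u)=\dim\g(\lambda,0)+\dim\g(\lambda,1)=\dim G-2\dim U_\lambda-\dim\g(\lambda,1).
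\end{equation}

For $\alpha\in\Pi$ let $\fn_\alpha$ be the sum of the root spaces of the positive roots involving $\alpha$. We call a datum \emph{degenerate at $\alpha$} if $\fn_\alpha\subset\fu_\lambda$ and $\xi(\fn_\alpha)=0$. We call it \emph{non-degenerate} if this happens for no $\alpha$.

\subsection{Polynomials in $q$}

We need to label the rational data as $q=p^s$ varies. Fix $p$ and $\lambda$. The group $L_\lambda$ has finitely many orbits on $\g^*(\lambda,-2)$ (Lemma \ref{orbits}). Choose representatives for them, all defined over $\F_{p^{N_0}}$, say. For such a representative $\xi$, the form $F(\xi)$ depends only on $s$ modulo $N_0$.

Fix a residue class modulo $N_0$. A \emph{label} is a triple $(\lambda,\xi,a)$, where $\xi$ is one of the representatives and $a\in L_\lambda$ satisfies $aF(\xi)=\xi$. For each $s$ in the class, the Lang-Steinberg theorem gives $l\in L_\lambda$ with $l^{-1}F(l)=a$, and then $(\lambda,l\xi)$ is a rational datum. Every rational datum arises in this way, and the $L_\lambda^F$-orbit of $l\xi$ depends only on the coset $(L_\lambda)_\xi^\circ\,a$. Thus a single finite set of labels serves for all $s$ in the class.

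We say that a quantity attached to given labels is a \emph{polynomial in $q$ on residue classes} if there is a multiple $N$ of $N_0$ such that, on each class of $s$ modulo $N$ for which the labels are defined, it is given by a polynomial in $q$. Some subdivision is unavoidable. For instance, the endomorphism algebra of a Gelfand-Graev representation of $\SL_3(\F_q)$ has dimension $q^2+2$ if $q\equiv1\pmod 3$, and $q^2$ otherwise.

\begin{theorem}\label{main}
Let $p$ be any prime. Let $\Gamma$ and $\Gamma'$ be the generalised Gelfand-Graev representations of $G^F$ with two given labels, attached to the classes of $u$ and $v$. Then $\dim\Hom_{G^F}(\Gamma,\Gamma')$ is a polynomial in $q$ on residue classes. The polynomials are monic, have integer coefficients, and have degree
\[ \tfrac12\bigl(\dim C_G(u)+\dim C_G(v)\bigr). \]
In particular $\dim\End_{G^F}\Gamma$ is monic of degree $\dim C_G(u)$. For a given root datum, only finitely many polynomials occur as $p$ and the labels vary.
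\end{theorem}

We shall deduce this from a statement about arbitrary data.

\begin{theorem}\label{general}
Let $p$ be any prime, and let $I$ and $I'$ be the induced representations with labels $(\lambda,\xi,a)$ and $(\mu,\eta,b)$.
\begin{enumerate}[\upshape(i)]
\item $\dim\Hom_{G^F}(I,I')$ is a polynomial in $q$ on residue classes. The polynomials have degree $\dim G-\dim U_\lambda-\dim U_\mu$, and lie in a finite subset of $\Z[t]$ depending only on the root datum.
\item If $(\lambda,\xi)$ is non-degenerate, then they are monic.
\item If the two labels are equal and $(\lambda,\xi)$ is degenerate, then none of them is monic.
\end{enumerate}
\end{theorem}

Our argument treats one prime at a time and does not make $N$ explicit. For large $p$, Clarke's theorem compares different primes. Applying Theorem \ref{main} to the finitely many primes that it excludes, we obtain the following.

\begin{corollary}
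Fix a root datum and $F_0$. The set of all prime powers is a finite union of subsets on each of which the generalised Gelfand-Graev representations can be labelled independently of $q$, in such a way that each $\dim\End_{G^F}\Gamma$ is a monic polynomial in $\Z[q]$ of degree $\dim C_G(u)$.
\end{corollary}

Here Clarke's polynomials have integer coefficients because each agrees, at infinitely many $q$, with one of the finitely many polynomials of Theorem \ref{main}.

\section{The degree: Mackey's formula}\label{degree}

For two data $(\lambda,\xi)$ and $(\mu,\eta)$ we define
\[ Z=Z_{\xi,\eta}=\{(g,x)\in G\times\g^*\mid x=\xi\text{ on }\fu_\lambda,\ \ g^{-1}x=\eta\text{ on }\fu_\mu\}, \]
and we put $e=2\dim G-\dim U_\lambda-\dim U_\mu$. In this section we prove the following.

\begin{theorem}\label{Zthm}
\begin{enumerate}[\upshape(i)]
\item If both data are rational, then
\[ |Z^F|=q^{\dim G}\dim\Hom_{G^F}(I_{\lambda,\xi},I_{\mu,\eta}). \]
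\item We have $\dim Z=e$. If $(\lambda,\xi)$ is non-degenerate, then $Z$ has exactly one irreducible component of dimension $e$. If both data are rational, then at least one such component is $F$-stable.
\item If the two data are equal, rational and degenerate, then at least two such components are $F$-stable.
\end{enumerate}
\end{theorem}

We first examine the notion of degeneracy.

\begin{lemma}\label{nondeg}
\begin{enumerate}[\upshape(i)]
\item The datum of a generalised Gelfand-Graev representation is non-degenerate.
\item Let $\alpha\in\Pi$ satisfy $\la\alpha,\lambda\ra\ge2$ and $(l\xi)(e_\alpha)=0$ for all $l\in L_\lambda$. Then $(\lambda,\xi)$ is degenerate at $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the datum is degenerate at $\alpha$. The weights of a weighted Dynkin diagram are at most $2$, so $\la\alpha,\lambda\ra=2$. Then $\xi$ kills the non-zero $L_\lambda$-submodule $\fn_\alpha\cap\g(\lambda,2)$, and so its orbit is not dense. Moreover, $\xi$ is a sum of weight vectors of weights $-\beta$, where $\beta$ is a positive root not involving $\alpha$. For $i>0$ the weight $-\beta+i\alpha$ is neither a root nor zero. Hence the root subgroup of $\alpha$ fixes $\xi$, and (K1) fails.

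(ii) This is clear if $\la\alpha,\lambda\ra>2$. Otherwise, the roots $\beta$ of $\fn_\alpha\cap\g(\lambda,2)$ are obtained by adding simple roots of $L_\lambda$ to $\alpha$. We show by induction on height that $e_\beta$ lies in the $L_\lambda$-submodule generated by $e_\alpha$.

If $\beta\ne\alpha$, then $\beta-\gamma$ is a root for some simple root $\gamma$ of $L_\lambda$. Indeed, if this were false, then in the corresponding complex Lie algebra $e_\beta$ would commute with all negative root vectors of the Levi subalgebra, so that no positive root of $L_\lambda$ could be subtracted from $\beta$. But some simple root can be subtracted from $\beta$, necessarily $\alpha$, and then $\beta-\alpha$ is such a positive root.

Let $\beta-i\gamma$, with $i>0$, be the start of the $\gamma$-string through $\beta$, and let $x_\gamma$ parametrise the root subgroup of $\gamma$. With a Chevalley basis, the coefficient of $t^i$ in $x_\gamma(t)e_{\beta-i\gamma}$ is $\pm e_\beta$. This completes the induction.
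\end{proof}

Call $g\in G$ \emph{compatible} if $\xi$ and $g\eta$ agree on $\fu_\lambda\cap g\fu_\mu$. The compatible elements form the image of $Z$ in $G$. For $w\in W$, with representative $\dot w$, let $C_w$ be the set of compatible elements of $P_\lambda\dot wP_\mu$, and $Z_w$ its preimage in $Z$. Put $\mu'=w\mu$, $\eta'=\dot w\eta$ and $\g(i,j)=\g(\lambda,i)\cap\g(\mu',j)$, and define
\[ Y_w=\{(l,l')\in L_\lambda\times L_{\mu'}\mid l\xi=l'\eta'\text{ on }\g(\ge2,\ge2)\}. \]
These varieties are related as follows.
\begin{enumerate}
\item[(Z1)] $Z_w\to C_w$ is a bundle of affine spaces of dimension
\[ \dim G-\dim U_\lambda-\dim U_\mu+\dim\g(\ge2,\ge2). \]
\item[(Z2)] The map $P_\lambda\times P_{\mu'}\to P_\lambda\dot wP_\mu$, $(h,h')\mapsto h^{-1}h'\dot w$, is a torsor under the connected group $P_\lambda\cap P_{\mu'}$. The preimage of $C_w$ is isomorphic to $Y_w\times R_\lambda\times R_{\mu'}$.
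\end{enumerate}
Indeed, the fibre of $Z$ over a compatible $g$ is a coset of the annihilator of $\fu_\lambda+g\fu_\mu$. The element $h^{-1}h'\dot w$ is compatible precisely when $h\xi=h'\eta'$ on $\fu_\lambda\cap\fu_{\mu'}$, and this depends only on the Levi components of $h$ and $h'$.

\begin{proof}[Proof of Theorem \ref{Zthm}]
(i) Write $g\in G^F$ as $h^{-1}h'\dot w$, with all three factors rational, and let $l,l'$ be the Levi components of $h,h'$. The characters $\psi_\xi$ and ${}^g\psi_\eta$ agree on $(U_\lambda\cap{}^gU_\mu)^F$ if, and only if, $\psi_{l\xi}$ and $\psi_{l'\eta'}$ agree on $(U_\lambda\cap U_{\mu'})^F$. The quotient of the last two characters is obtained from the linear form $l\xi-l'\eta'$ through the homomorphism
\[ U_\lambda\cap U_{\mu'}\longrightarrow\g(\ge2,\ge2)/\g(\ge3,\ge3). \]
This is surjective with connected kernel, hence surjective on rational points. So the characters agree precisely when $g$ is compatible. Mackey's formula now gives
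\begin{equation}\label{mackeyfinite}
\dim\Hom_{G^F}(I_{\lambda,\xi},I_{\mu,\eta})=\sum_{g\in G^F\text{ compatible}}\frac{|(U_\lambda\cap{}^gU_\mu)^F|}{|U_\lambda^F|\,|U_\mu^F|},
\end{equation}
and by (Z1) the right-hand side is $q^{-\dim G}|Z^F|$.

(ii) The double coset $P_\lambda\dot wP_\mu$ has codimension $\dim\g(\ge1,\ge1)$ in $G$, and $C_w$ is closed in it. Hence
\[ \dim Z_w\le e-\dim\g(\ge1,\ge1)+\dim\g(\ge2,\ge2)\le e. \]
We have $\dim Z_w=e$ if, and only if,
\begin{equation}\label{full}
\g(\ge1,\ge1)=\g(\ge2,\ge2)\quad\text{and}\quad Y_w=L_\lambda\times L_{\mu'},
\end{equation}
and in that case $Z_w$ is irreducible. So the components of dimension $e$ correspond to the double cosets satisfying (\ref{full}). The open double coset is one of these, since there $\g(\ge1,\ge1)=0$, and it is $F$-stable.

Suppose that another double coset satisfies (\ref{full}). Choose its representative $w$ so that $\la\gamma,\mu'\ra\le0$ for all simple roots $\gamma$ of $L_\lambda$. As $\g(\ge1,\ge1)\ne0$, some positive root is positive on $\mu'$, and hence so is some $\alpha\in\Pi$. By the choice of $w$ we have $\la\alpha,\lambda\ra>0$. Now (\ref{full}) shows that $e_\alpha\in\g(\ge2,\ge2)$ and that $(l\xi)(e_\alpha)=\eta'(e_\alpha)$ for all $l\in L_\lambda$. Replacing $l$ by $\lambda(t)l$ multiplies the left-hand side by $t^{-2}$, so both sides vanish. By Lemma \ref{nondeg}, $(\lambda,\xi)$ is degenerate.

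(iii) Let $J\subsetneq\Pi$ be the set of simple roots at which the datum is not degenerate. It is $F$-stable. Let $\fn=\sum_{\alpha\notin J}\fn_\alpha$. Then $\fn$ is a non-zero $L_\lambda$-stable subspace of $\fu_\lambda$ killed by $\xi$. Take $w$ to be the longest element of the subgroup of $W$ generated by the reflections in $J$. It preserves $\fn$ and makes all the remaining positive roots negative. Therefore $\g(\ge1,\ge1)=\g(\ge2,\ge2)=\fn$, and all the forms $l\xi$ and $l'\eta'$ vanish on this space. So $w$ gives an $F$-stable double coset which satisfies (\ref{full}) and is not open.
\end{proof}

\section{Cuspidal local systems: cleanness}\label{clean}

An element of $\g^*$ is \emph{nilpotent} if it kills the Lie algebra of some Borel subgroup. These elements form a closed cone $\N=\N_G$. In every characteristic $G$ has finitely many orbits on $\N$; the last cases of this were settled by T.~Xue (\cite{Xue}). Thus the simple equivariant perverse sheaves on $\N$ are the $\IC(O,\E)$, where $j:O\hookrightarrow\N$ is an orbit and $\E$ is an irreducible equivariant local system on it. We call an equivariant complex $K$ on $\N$ \emph{cuspidal} if
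\[ \Rc\bigl(z+\g^*(\nu,>0),K\bigr)=0 \]
for every non-central cocharacter $\nu$ and every $z\in\g^*(\nu,0)$.

\begin{theorem}\label{cleanthm}
In any characteristic, a cuspidal $\IC(O,\E)$ has zero stalks outside $O$.
\end{theorem}

We regard equivariant complexes as bounded constructible complexes on quotient stacks (\cite{LO}). For two of them on $X/H$ we put
\[ \la A,B\ra=\Rc(X/H,A\otimes B), \]
so that $\RHom(A,\DD B)$ is dual to $\la A,B\ra$, where $\DD$ is Verdier duality. A complex is \emph{semisimple} if, over $k$, it is a direct sum of shifts of simple perverse sheaves. We shall use the following two results.

\begin{enumerate}
\item[(D)] (\cite[\S\S 5.3, 5.4]{BBD}, and \cite{Sun} for stacks with affine stabilisers.) Pure complexes are semisimple. Intersection complexes of local systems with finite monodromy are pure, and purity is preserved by smooth pull-back and by proper representable direct image. If $K$ is the direct image of a pure perverse sheaf under a projective morphism, then ${}^pH^{-i}K\cong{}^pH^iK$ over $k$.
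\item[(B)] (T.~Braden, \cite{Br}.) Let $\Gm$ act linearly on $V$. Let $i_\pm$ be the inclusions of the sums of the non-negative and of the non-positive weight spaces, and $p_\pm$ their projections to the zero weight space. For a $\Gm$-equivariant complex $K$ we have $p_{+!}i_+^*K\cong p_{-*}i_-^!K$, and this complex is pure if $K$ is.
\end{enumerate}

\subsection{Induction and restriction}

\begin{lemma}\label{orbits}
\begin{enumerate}[\upshape(i)]
\item Every $x\in\N$ lies in $\g^*(\lambda,n)$ for some cocharacter $\lambda$ and some $n>0$. There is $n_0>0$ such that all $G$-equivariant local systems on nilpotent orbits are $G\times\Gm$-equivariant, where $t\in\Gm$ acts as the scalar $t^{n_0}$.
\item If $n\ne0$, then $\g^*(\lambda,n)\subset\N$, and $L_\lambda$ has finitely many orbits on it.
\item An element $x\in\g^*(\lambda,\ge0)$ is nilpotent if, and only if, its component $x_0\in\g^*(\lambda,0)=(\Lie L_\lambda)^*$ lies in $\N_{L_\lambda}$.
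\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $x\ne0$. The connected group of scalars permutes the finitely many nilpotent orbits, so it preserves each. Hence the stabiliser of the line $kx$ maps onto $\Gm$, and so does one of its tori. This gives $\lambda$ and $n$. As $\lambda$ normalises $G_x$, the formula $(g,t)\cdot hG_x^\circ=gh\lambda(t)G_x^\circ$ defines an action on $G/G_x^\circ$. It lifts the action in which $t$ is the scalar $t^n$, and it commutes with $G_x/G_x^\circ$. Take $n_0$ to be a common multiple of these integers $n$, one for each orbit.

(ii) Elements of $\g^*(\lambda,n)$ kill $\Lie P_\lambda$ or $\Lie P_{-\lambda}$, so they are nilpotent. They are the fixed points of the cocharacter $\rho(t)=(\lambda(t),t^{-n})$ of $G'=G\times\Gm$. Fix $x\in\N$ and a maximal torus $S$ of $G'_x$. If $\rho$ fixes a point $gx$, then $g\in G'$ may be chosen so that $g^{-1}\rho g$ is a cocharacter of $S$. Only finitely many cocharacters of $S$ are conjugate to $\rho$. Two points giving the same one are conjugate under $L_\lambda\times\Gm$, and hence under $L_\lambda$.

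(iii) If $x_0$ kills $\Lie B'$, for a Borel subgroup $B'$ of $L_\lambda$, then $x$ kills $\Lie(B'R_\lambda)$. Conversely, if $x\in\N$ then $x_0=\lim_{t\to0}\lambda(t)x\in\N$. The Borel subgroups whose Lie algebras are killed by $x_0$ form a projective variety, on which $\lambda$ has a fixed point. Such a fixed point meets $L_\lambda$ in a Borel subgroup of $L_\lambda$.
\end{proof}

Let $V$ be a module for a connected reductive group $H$. For a cocharacter $\lambda$ and an integer $n\ge0$, consider the projection and the inclusion
\[ V(\lambda,n)/L_\lambda\xleftarrow{\ \pi\ }V(\lambda,\ge n)/P_\lambda\xrightarrow{\ \iota\ }V/H, \]
and put $\Ind_{\lambda,n}=\iota_!\pi^*$ and $\Res_{\lambda,n}=\pi_!\iota^*$. We omit $n$ when it is zero. The projection formula gives $\la\Ind_{\lambda,n}A,K\ra=\la A,\Res_{\lambda,n}K\ra$. Up to a shift and a Tate twist, the stalk of $\Res_{\lambda,n}K$ at $z$ is $\Rc(z+V(\lambda,>n),K)$. Since $\pi$ is smooth and $\iota$ is projective, $\Ind_{\lambda,n}$ preserves purity, and it commutes with $\DD$ up to a shift and a twist.

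For $V=\g^*$ these functors preserve nilpotent supports, by Lemma \ref{orbits}. They are unchanged if $(\lambda,n)$ is replaced by a positive multiple, so we may always suppose that $n_0$ divides $n$. If $V=\g^*$ and $n=0$, then $\pi$ has relative dimension zero. In that case $\Ind_\lambda$ commutes with $\DD$ exactly, and its left adjoint is $\Res_\lambda$.

The next lemma is a form of Lusztig's inner product computation (cf.\ \cite{Lu95}, \cite[\S 6]{LY}).

\begin{lemma}\label{mackey}
Let $\lambda,\mu$ be cocharacters of the same maximal torus of $H$. Then $\la\Ind_{\lambda,n}A,\Ind_{\mu,m}B\ra$ is an iterated extension of shifts and Tate twists of the complexes
\[ \la\Res_{w\mu,m}A,\ \Res_{\lambda,n}({}^wB)\ra, \]
one for each double coset $P_\lambda\dot wP_\mu$. Here the restrictions are those for the $L_\lambda$-module $V(\lambda,n)$ and the $L_{w\mu}$-module $V(w\mu,m)$. If $H=G$, $V=\g^*$ and $n=m=0$, then no shifts occur.
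\end{lemma}

\begin{proof}
By base change, the pairing is the compactly supported cohomology of the fibre product of $V(\lambda,\ge n)/P_\lambda$ and $V(\mu,\ge m)/P_\mu$ over $V/H$, with coefficients in the pull-back of $A\boxtimes B$. Stratify this stack by the double cosets. Put $\mu'=w\mu$, and bigrade $V$ by $\lambda$ and $\mu'$. The stratum of $w$ is the quotient by $P_\lambda\cap P_{\mu'}$ of
\[ V(n,m)\oplus V(n,>m)\oplus V(>n,m)\oplus V(>n,>m). \]
Here $A$ is pulled back from the first two summands, and ${}^wB$ from the first and third. Integrating along $V(>n,>m)/(R_\lambda\cap R_{\mu'})$ gives a twist, and a shift by twice the dimension of this stack. That dimension is zero in the last case of the lemma. The direct image of what remains on $V(n,m)/(L_\lambda\cap L_{\mu'})$ is the tensor product of the two restrictions, by the K\"unneth formula.
\end{proof}

\begin{lemma}\label{exact}
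The functors $\Ind_\lambda$ and $\Res_\lambda$ between complexes on $\N_{L_\lambda}/L_\lambda$ and on $\N_G/G$ are exact for the perverse $t$-structure. They take simple perverse sheaves to semisimple ones.
\end{lemma}

\begin{proof}
We use induction on $\dim G$, and may assume that $\lambda$ is not central. Let $A$ be simple and $K=\Ind_\lambda A$, a semisimple complex by (D). The pairing of two perverse sheaves lies in degrees $\le0$. By Lemma \ref{mackey} and induction, so does $\la K,\DD K\ra$. Thus $\Ext^i(K,K)=0$ for $i<0$. Since ${}^pH^{-i}K\cong{}^pH^iK$, this forces $K$ to be perverse.

So $\Ind_\lambda$ is $t$-exact, and its left adjoint $\Res_\lambda$ is right $t$-exact. By (B), $\Res_\lambda$ agrees on underlying complexes with the right adjoint of $\Ind_{-\lambda}$, which is left $t$-exact. The last assertion follows from (B) and (D).
\end{proof}

\begin{lemma}\label{nonzero}
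Let $K$ be an equivariant complex on $\N$, and let $O$ be maximal, in the closure order, among the orbits on which $K$ has non-zero stalks. If $x\in O\cap\g^*(\lambda,n)$ with $n\ge0$, then $\Res_{\lambda,n}K\ne0$.
\end{lemma}

\begin{proof}
The action of $\Gm$ by $t^{-n}\lambda(t)$ preserves every nilpotent orbit and contracts $x+\g^*(\lambda,>n)$ to $x$. By maximality, the set of points of this affine space at which $K$ has a non-zero stalk is its intersection $\Sigma$ with $O$. Now $\Sigma$ is the attracting set of a fixed point in a smooth variety, so it is an affine space by Bia{\l}ynicki-Birula's theorem. The cohomology sheaves of $K|_\Sigma$ are $\Gm$-equivariant local systems, by Lemma \ref{orbits}(i). For such a local system $\mathcal L$, contraction gives $R\Gamma(\Sigma,\mathcal L^\vee)=\mathcal L_x^\vee$, and so $\Rc(\Sigma,\mathcal L)\cong\mathcal L_x[-2\dim\Sigma]$. Hence $\Rc(\Sigma,K)\ne0$.
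\end{proof}

Let $\mathcal C$ and $\mathcal C'$ be the triangulated categories generated, respectively, by the cuspidal and the non-cuspidal simple perverse sheaves on $\N/G$.

\begin{lemma}\label{blocks}
\begin{enumerate}[\upshape(i)]
\item Every non-cuspidal simple perverse sheaf is a summand of some $\Ind_\lambda A$, with $A$ simple and $\lambda$ not central.
\item Both $\mathcal C$ and $\mathcal C'$ are stable under $\DD$, and the category of complexes on $\N/G$ is their orthogonal direct sum. The complexes $j_!\E$ and $j_*\E$ lie in the same summand as $\IC(O,\E)$.
\item If $G$ is semisimple and $K\in\mathcal C$, then $\la K,K'\ra$ has finite total dimension for every complex $K'$ on $\g^*/G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ is simple and $\Res_\lambda S\ne0$, then this perverse sheaf has a simple quotient $A$. By adjunction $S$ embeds in $\Ind_\lambda A$, which is semisimple.

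(ii) By (B), the dual of a cuspidal complex is cuspidal. A cuspidal complex pairs to zero with every complex induced from a proper Levi subgroup. So by (i) there are no non-zero morphisms, of any degree or in either direction, between cuspidal and non-cuspidal simple objects. This gives the decomposition. The complexes $j_!\E$ and $j_*\E$ are indecomposable, and a shift of each is linked to $\IC(O,\E)$ by a non-zero morphism.

(iii) Suppose that $K_x\ne0$, and let $O=Gx$. Then $\RHom(K,j_*\E)=\RHom(j^*K,\E)$ is non-zero for some irreducible $\E$. By (ii), $j_!\E$ lies in $\mathcal C$, and so is cuspidal. By Lemma \ref{nonzero} with $n=0$, no non-trivial cocharacter fixes $x$. Thus $G_x^\circ$ is unipotent. The assertion follows, since the classifying stack of a connected unipotent group has one-dimensional compactly supported cohomology.
\end{proof}

\subsection{Modules with finitely many orbits}

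Let $H$ be connected reductive and $V$ an $H$-module. We call a complex $K$ on $V/H$ \emph{strongly cuspidal} if $\Res_\nu K=0$ for every non-trivial cocharacter $\nu$ of $H$, central or not.

The proof of the next result compactifies the diagonal of $V/H$. This idea is adapted from the interpolation space of V.~Drinfeld and D.~Gaitsgory (\cite{DG}), and from the study of the pseudo-identity functor by Gaitsgory and A.~Yom Din (\cite{GY}). For related cleanness results on graded Lie algebras, see \cite{Lu95} and \cite{LTVX}.

\begin{proposition}\label{semisimple}
Suppose that $H$ has finitely many orbits on $V$. Then every strongly cuspidal complex on $V/H$ is semisimple. If $A$ and $B$ are strongly cuspidal simple perverse sheaves, then $\RHom(A,B)$ is $\Ql$ when $A\cong B$ and is zero otherwise.
\end{proposition}

\begin{proof}
Choose a closed embedding $H\subset\GL(V')$. Sending $h$ to its graphs on $V$ and $V'$ embeds $H$ in the product of the Grassmannians of $V\oplus V$ and $V'\oplus V'$. Let $\bar H$ be the closure. It is a projective $H\times H$-variety containing $H$ as an open subset. Each $y\in\bar H$ determines a subspace $V_y\subset V\oplus V$.

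By the Cartan decomposition of $H(k((t)))$, every point of $\bar H\setminus H$ is $H\times H$-conjugate to $\lim_{t\to0}\nu(t)$ for some non-trivial cocharacter $\nu$. The subspace attached to this limit is
\begin{equation}\label{limit}
\{(v_0+v_+,\ v_0+v_-)\mid v_0\in V(\nu,0),\ v_+\in V(\nu,>0),\ v_-\in V(\nu,<0)\}.
\end{equation}

Let $\mathcal V=\{(y,v,v')\mid(v,v')\in V_y\}$, a vector bundle over $\bar H$. Its intersection complex $\mathcal I$ is, up to a shift, pulled back from $\bar H$. The map $f:\mathcal V\to V\times V$ is proper, so $f_!\mathcal I$ is semisimple by (D). As there are finitely many orbits, every simple perverse sheaf on $V/H\times V/H$ is an external product. Hence
\[ f_!\mathcal I\cong\bigoplus_iA_i\boxtimes B_i[d_i], \]
with $A_i$ and $B_i$ simple. For any $K$ on $V/H$ it follows that
\begin{equation}\label{kernel}
\mathrm{pr}_{2!}\bigl(f_!\mathcal I\otimes\mathrm{pr}_1^*K\bigr)\cong\bigoplus_i\la A_i,K\ra\otimes B_i[d_i].
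\end{equation}

Let $K$ be strongly cuspidal. We compute the left-hand side on $\mathcal V/(H\times H)$, by the projection formula. The open part, where $y\in H$, is isomorphic to $V/H$, and both projections become the identity. So it contributes a shift of $K$. On the boundary, first take the direct image under $(y,v,v')\mapsto(y,v')$. By (\ref{limit}), each non-empty fibre is an $H$-translate of some $v_0+V(\nu,>0)$, and $\mathcal I$ is constant along it. So the boundary contributes zero. Thus (\ref{kernel}) is a shift of $K$, which is therefore semisimple.

Finally, the cone of a morphism $A\to B[i]$ with $i>0$ is strongly cuspidal, hence semisimple. This forces the morphism to be zero.
\end{proof}

\subsection{The proof of Theorem \ref{cleanthm}}

Dividing $G$ by its connected centre changes neither $\N$, nor the equivariant local systems, nor the notion of cuspidality. So we assume that $G$ is semisimple. For $n>0$, Proposition \ref{semisimple} applies to the $L_\lambda$-module $\g^*(\lambda,n)$, by Lemma \ref{orbits}(ii).

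\medskip
\noindent\emph{Step 1. If $K\in\mathcal C$ and $n>0$, then $\Res_{\lambda,n}K$ is strongly cuspidal.}

We may assume that $K$ is simple. Let $\nu$ be a non-trivial cocharacter of $L_\lambda$, and put $M=\Res_\nu\Res_{\lambda,n}K$. We apply (B) first to the action $t^{-n}\lambda(t)$, using Lemma \ref{orbits}(i), and then to $\nu$. This shows that $M$ is pure, hence semisimple. By Lemma \ref{blocks}(iii),
\[ \la M,\DD M\ra=\la K,\Ind_{\lambda,n}\Ind_\nu\DD M\ra \]
has finite dimension, and so does $\Ext^*(M,M)$.

Suppose that $M$ has a simple summand $S$. Choose a character of $L_\lambda\cap L_\nu$ which is non-trivial on the central cocharacter $\nu$. The powers of its Chern class give elements of $\Ext^{2i}(S,S)$ for all $i\ge0$. Since $\nu$ acts trivially on the underlying space, we may restrict these to $\{z\}/\Gm$, for a point $z$ with $S_z\ne0$, and there they are non-zero. This contradicts finite dimensionality, so $M=0$.

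\medskip
\noindent\emph{Step 2. Induction of strongly cuspidal sheaves.}

Let $\lambda,\mu$ be dominant and $n,m>0$. Let $A$ and $B$ be strongly cuspidal simple perverse sheaves on $\g^*(\lambda,n)$ and $\g^*(\mu,m)$. On $\g^*(\lambda,n)$ we have
\begin{equation}\label{resres}
\Res_{w\mu,m}=\Res_\nu,\qquad\text{where }\nu=n\,w\mu-m\lambda.
\end{equation}
This functor kills $A$ unless $w\mu/m=\lambda/n$. Apply Lemma \ref{mackey} to $A$ and $\DD B$. If $\lambda/n\ne\mu/m$, then all terms vanish, and
\[ \RHom(\Ind_{\lambda,n}A,\Ind_{\mu,m}B)=0. \]
Otherwise we may take $(\mu,m)=(\lambda,n)$. Only the trivial double coset then contributes, and this complex is a shift of $\RHom(A,B)$.

By Proposition \ref{semisimple}, the semisimple complex $\Ind_{\lambda,n}A$ therefore has a one-dimensional $\Ext$-algebra. So it is a shift of a simple perverse sheaf on $\N$. It is cuspidal: for $\mu\ne0$ it pairs to zero with everything in the image of $\Ind_\mu$, by Lemma \ref{mackey} and (\ref{resres}) with $m=0$. Let $\mathcal S\subset\mathcal C$ be the finite set of isomorphism classes of simple perverse sheaves obtained in this way. We have shown that, for $S,S'\in\mathcal S$,
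\begin{equation}\label{orth}
\RHom(S,S)=\Ql,\qquad\RHom(S,S')=0\quad\text{if }S\ne S'.
\end{equation}

\medskip
\noindent\emph{Step 3. Every object of $\mathcal C$ is semisimple.}

Let $K\in\mathcal C$, and let $K'$ be the cone of the canonical morphism
\[ K\longrightarrow\bigoplus_{S\in\mathcal S}\RHom(K,S)^*\otimes S. \]
The multiplicity spaces have finite dimension by Lemma \ref{blocks}(iii), so $K'\in\mathcal C$. By (\ref{orth}) we have $\RHom(K',S)=0$ for all $S\in\mathcal S$.

Suppose that $K'\ne0$. By Lemmas \ref{orbits}(i) and \ref{nonzero}, $\Res_{\lambda,n}K'\ne0$ for some $n>0$ and some $\lambda$, which we may take to be dominant. By Step 1 and Proposition \ref{semisimple}, a shift of some strongly cuspidal simple perverse sheaf $A$ is a summand of $\Res_{\lambda,n}K'$. Up to a shift, $\Res_{\lambda,n}$ is left adjoint to $\Ind_{\lambda,n}$. Hence $\RHom(K',\Ind_{\lambda,n}A)\ne0$, a contradiction. So $K'=0$ and $K$ is semisimple.

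\medskip
Now let $\IC(O,\E)$ be cuspidal. By Lemma \ref{blocks}(ii) and Step 3, the indecomposable complex $j_!\E$ is semisimple. It is therefore a shift of $\IC(O,\E)$. This completes the proof of Theorem \ref{cleanthm}.

\section{Polynomiality: eigenvalues of Frobenius}\label{frob}

In this section varieties and complexes are defined over a finite field $\F_Q$, which we enlarge whenever convenient. A complex of Frobenius modules is called \emph{Tate} if every eigenvalue on its cohomology is a root of unity times an integral power of $Q$. This property is unaffected by enlarging the field, and it passes to cones, tensor products and summands. A variety $X$ is called \emph{Tate} if $\Rc(X,\Ql)$ is.

\begin{theorem}\label{tate}
For any two data, in any characteristic, the variety $Z_{\xi,\eta}$ is Tate.
\end{theorem}

We begin with some general facts.

\begin{lemma}\label{basic}
Let a connected linear algebraic group $H$ act on a variety $X$, and let $K$ be a complex on $X/H$.
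\begin{enumerate}[\upshape(i)]
\item $\Rc(X,K)$ is Tate if, and only if, $\Rc(X/H,K)$ is.
\item If there are finitely many orbits and $K$ has Tate stalks, then both are Tate.
\item If $H=\Gm$ and $X$ is Tate, then the fixed point variety $X^{\Gm}$ is Tate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variety $H$ is Tate, by the Bruhat decomposition. There is a spectral sequence
\[ H_c^i(X/H,K)\otimes H_c^j(H)\ \Longrightarrow\ H_c^{i+j}(X,K), \]
in which $i$ is bounded above and $0\le j\le2\dim H$. This gives one implication. Conversely, if $i$ is maximal such that $H^i_c(X/H,K)$ is not Tate, then the non-Tate part of the term $(i,2\dim H)$ survives.

(ii) It suffices to treat one orbit, say that of $x$. Then $\Rc(X/H,K)$ is a summand of $\Rc(\{x\}/H_x^\circ,K)$, which is Tate by (i).

(iii) On $X\setminus X^{\Gm}$ the stabilisers are finite, so the quotient stack has bounded compactly supported cohomology. Hence for $i\ll0$ we have
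\[ H_c^i(X/\Gm)\cong H_c^i(X^{\Gm}/\Gm)\cong\bigoplus_{j\ge1}H_c^{i+2j}(X^{\Gm})(j). \]
The left-hand side is Tate by (i), and every cohomology group of $X^{\Gm}$ occurs on the right for some such $i$.
\end{proof}

We may assume that every nilpotent orbit of every $L_\lambda$, for $\lambda$ a cocharacter of $T$, has a rational point at which Frobenius acts trivially on the component group. We give each irreducible equivariant local system $\E$ a rational structure with finite arithmetic monodromy, and we give $\IC(O,\E)$ the induced structure, with no twist. The proof of (iii) below is a cohomological version of the Lusztig-Shoji algorithm (\cite[\S 24]{Lu86}).

\begin{proposition}\label{green}
Let $S,S'$ be simple perverse sheaves on $\N/G$, and let $\nu$ be a cocharacter of $T$.
\begin{enumerate}[\upshape(i)]
\item For every simple perverse sheaf $A$ on $\N_{L_\nu}/L_\nu$, the space $\Hom(S,\Ind_\nu A)=\Hom(\Res_\nu S,A)$ is Tate.
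\item $\la S,S'\ra$ is Tate.
\item The stalks of $S$ are Tate.
\item For $x\in\N$ and $z\in\N_{L_\nu}$, the following variety is Tate:
\[ X_\nu(x,z)=\{g\in G\mid gx\in z+\g^*(\nu,>0)\}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $S=\IC(O,\E)$ and $A=\IC(O',\E')$. Let $\Delta$ and $\nabla$ be the shifts of $j_!\E$ and $j'_*\E'$ which agree with $S$ on $O$ and with $A$ on $O'$. Then $\Delta$ lies in perverse degrees $\le0$ and ${}^pH^0\Delta$ surjects onto $S$. Dually, $\nabla$ lies in perverse degrees $\ge0$ and $A$ embeds in ${}^pH^0\nabla$. By Lemma \ref{exact}, $\Hom(\Res_\nu S,A)$ therefore embeds in $\Hom(\Res_\nu\Delta,\nabla)$.

Fix $z\in O'$ and let $\Sigma=O\cap(z+\g^*(\nu,>0))$. Since $\Res_\nu\Delta$ lies in perverse degrees $\le0$, its restriction to $O'$ has no cohomology above the degree in which $A|_{O'}$ sits. In terms of $\Sigma$, this says that $H_c^i(\Sigma,\E)=0$ for $i>m$, where $m$ does not depend on $\E$ or $\E'$. It also shows that $\Hom(\Res_\nu\Delta,\nabla)$ embeds in a Tate twist of $\Hom(H_c^m(\Sigma,\E),\E'_z)$. Applying the vanishing statement to the constant local system gives $2\dim\Sigma\le m$. So $H_c^m(\Sigma,\E)$ is either zero or the cohomology in degree $2\dim\Sigma$. In the latter case it is Tate, because $\E$ has finite arithmetic monodromy.

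By Lemma \ref{exact} and the isotypic decomposition, we obtain the following consequence of (i).
\begin{enumerate}
\item[$(*)$] Both $\Ind_\nu A$ and $\Res_\nu S$ are direct sums of simple perverse sheaves tensored with Tate modules, compatibly with Frobenius.
\end{enumerate}

(ii) We use induction on $\dim G$. If exactly one of $S,S'$ is cuspidal, then the pairing vanishes by Lemma \ref{blocks}. If both are, then their stalks are Tate by Theorem \ref{cleanthm}, and Lemma \ref{basic}(ii) applies. If neither is, then they occur in complexes $\Ind_\lambda A$ and $\Ind_\mu A'$ induced from simple objects for proper Levi subgroups. By $(*)$ there are non-zero Tate modules $M,M'$ such that $M\otimes M'\otimes\la S,S'\ra$ is a summand of $\la\Ind_\lambda A,\Ind_\mu A'\ra$. The latter is Tate by Lemma \ref{mackey}, by $(*)$ for $L_\lambda$ and $L_{w\mu}$, and by the inductive hypothesis for $L_\lambda\cap L_{w\mu}$.

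(iii) We show that all simple objects have Tate stalks on an orbit $O$, by induction on $\dim O$. Take $S'=\IC(O,\E)$. By induction and Lemma \ref{basic}(ii), the contribution of $\bar O\setminus O$ to $\la S,S'\ra$ is Tate. By (ii), so is $\Rc(O/G,S\otimes\E)$. This holds for every irreducible $\E$. Decomposing the regular representation of $G_x/G_x^\circ$, for $x\in O$, we see that $\Rc(\{x\}/G_x^\circ,S)$ is Tate. By Lemma \ref{basic}(i), so is $S_x$.

(iv) By (iii) and induction on the support, every complex on $\N/G$ with Tate stalks is an iterated extension of shifts of simple perverse sheaves tensored with Tate modules. By $(*)$, and by (iii) for $L_\nu$, its image under $\Res_\nu$ again has Tate stalks. Apply this to $o_!\Ql$, where $o:G\to\N$ is the map $g\mapsto gx$. The non-empty fibres of $o$ are isomorphic to $G_x$, which is Tate. The stalk of $\Res_\nu o_!\Ql$ at $z$ is $\Rc(X_\nu(x,z),\Ql)$, up to a shift and a twist.
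\end{proof}

\begin{proof}[Proof of Theorem \ref{tate}]
By (Z1), (Z2) and Lemma \ref{basic}(i), it suffices to show that each $Y_w$ is Tate. We keep the notation of Section \ref{degree}. Put $\nu=\mu'-\lambda$, write $x_0$ for the component of $x\in\g^*$ in $\g^*(\nu,0)$, and define
\[ \tilde Y=\{(g,g')\in G\times G\mid g\xi\in\g^*(\nu,\ge0),\ g'\eta'\in\g^*(\nu,\le0),\ (g\xi)_0=(g'\eta')_0\}. \]
By Lemma \ref{orbits}, $(g,g')\mapsto(g\xi)_0$ maps $\tilde Y$ to $\N_{L_\nu}$. This map is $L_\nu$-equivariant, and its fibre over $z$ is $X_\nu(\xi,z)\times X_{-\nu}(\eta',z)$. So $\tilde Y$ is Tate, by Proposition \ref{green}(iv) and Lemma \ref{basic}(ii).

Let $t\in\Gm$ act on $G\times G$ by conjugation by $(\lambda(t),\mu'(t))$. This replaces $g\xi$ by $t^2\lambda(t)g\xi$, and $g'\eta'$ by $t^2\mu'(t)g'\eta'$. As $\lambda(t)$ and $\mu'(t)$ act in the same way on $\g^*(\nu,0)$, the action preserves $\tilde Y$. Its fixed points are the pairs $(l,l')\in L_\lambda\times L_{\mu'}$ lying in $\tilde Y$. For such a pair, the three conditions say that $l\xi$ kills $\g(2,>2)$, that $l'\eta'$ kills $\g(>2,2)$, and that the two forms agree on $\g(2,2)$. Hence $\tilde Y^{\Gm}=Y_w$, which is Tate by Lemma \ref{basic}(iii).
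\end{proof}

\subsection{The proof of Theorems \ref{main} and \ref{general}}

Let $(\lambda,\xi,a)$ and $(\mu,\eta,b)$ be labels, and put $Z=Z_{\xi,\eta}$. For $q=p^s$, let $l\xi$ and $l'\eta$ be the corresponding rational forms. The isomorphism $Z_{l\xi,l'\eta}\to Z$ given by $(g,x)\mapsto(l^{-1}gl',l^{-1}x)$ carries $F$ to
\[ \sigma_s:(g,x)\longmapsto\bigl(aF(g)b^{-1},\,aF(x)\bigr). \]
By Theorem \ref{Zthm}(i) and the trace formula,
\[ \dim\Hom_{G^F}(I,I')=q^{-\dim G}\sum_i(-1)^i\Tr\bigl(\sigma_s,H_c^i(Z)\bigr). \]

By Theorem \ref{tate} we may choose a multiple $N$ of $N_0$ such that $a$ and $b$ are defined over $\F_{p^N}$ and all eigenvalues of $\phi=F_{p^N}$ on $H_c^*(Z)$ are powers of $p^N$. Let $H^i_j$ be the generalised eigenspace of $p^{Nj}$ in $H^i_c(Z)$. If $s=r+mN$ with $1\le r\le N$, then $\sigma_s=\sigma_r\phi^m$, and $\sigma_r$ commutes with $\phi$. Therefore
\begin{equation}\label{poly}
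\dim\Hom_{G^F}(I,I')=\sum_jc_jq^{\,j-\dim G},\qquad c_j=\sum_i(-1)^i\Tr\bigl(p^{-rj}\sigma_r,H^i_j\bigr),
\end{equation}
and the $c_j$ do not depend on $m$.

For sufficiently divisible $M$ we have $\sigma_r^M=F_{p^{rM}}$. So the eigenvalues of $p^{-rj}\sigma_r$ on $H^i_j$ are roots of unity, and the $c_j$ are algebraic integers. They are also rational, since (\ref{poly}) is an integer for infinitely many $q$. Hence $c_j\in\Z$, and $\sum_j|c_j|\le\dim H_c^*(Z)$. The terms of (\ref{poly}) with negative exponent have a sum which is an integer and tends to zero as $q$ grows, so they vanish. (This last argument is also used in \cite{Cl}.) Thus (\ref{poly}) is a polynomial in $q$ with integer coefficients.

The weights of $H^i_c(Z)$ are at most $i$. Hence $c_j=0$ for $j>e$, and $c_e$ is the number of $\sigma_r$-stable components of $Z$ of dimension $e$. The assertions about the degree and the leading coefficient now follow from Theorem \ref{Zthm}(ii) and (iii).

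For a given root datum there are finitely many possibilities for the sets of roots of $\fu_\lambda$ and $\fu_\mu$. For each of them, the varieties $Z$ in all characteristics are geometric fibres of one morphism of schemes of finite type over $\Z$, whose base parametrises the linear forms on $\fu_\lambda$ and $\fu_\mu$. We may take $\ell\in\{2,3\}$. Constructibility of the direct images over $\Z[1/\ell]$ then bounds $\dim H_c^*(Z)$ in terms of the root datum. So both the degrees and the coefficients of our polynomials are bounded. This completes the proof of Theorem \ref{general}.

For generalised Gelfand-Graev representations the data are non-degenerate, by Lemma \ref{nondeg}(i), so the polynomial (\ref{poly}) is monic. By (\ref{mult}) we must divide it by $q^{(\dim\g(\lambda,1)+\dim\g(\mu,1))/2}$. The quotient still takes integer values, so as before it involves no negative powers of $q$. By (\ref{cent}) its degree is $\frac12(\dim C_G(u)+\dim C_G(v))$. This completes the proof of Theorem \ref{main}.

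\subsection{Dependence on the characteristic}

One might hope that, for groups with connected centre, the polynomials found in large characteristic remain valid at bad primes. This is false, even when $\xi$ lies in the dense orbit.

Let $G$ be adjoint of type $B_3$, with roots $\pm\epsilon_i\pm\epsilon_j$ and $\pm\epsilon_i$. Let $\lambda=(2,2,0)$, which corresponds to the partition $(3,3,1)$. Then $\g(\lambda,1)=0$, and the elements of the dense $L_\lambda$-orbit satisfy (K1) by \cite[Remark 3.6]{Ge}.

\begin{proposition}
If $q$ is odd, the rational points of the dense orbit form two $L_\lambda^F$-orbits, and
\[ \dim\End_{G^F}\Gamma_{\lambda,\xi}=q^7-q^5+q^3\pm2q^2+q, \]
with one sign for each orbit. If $q$ is even, they form one orbit, and
\[ \dim\End_{G^F}\Gamma_{\lambda,\xi}=q^7-q^5+q. \]
\end{proposition}

\begin{proof}
We have $L_\lambda=\GL_2\times\PGL_2$. By the proof of Lemma \ref{nondeg}(ii), $\g(\lambda,2)$ is a Weyl module. Its dual is the space of pairs of binary quadratic forms. The dense orbit consists of the pairs which define a separable map $\mathbb P^1\to\mathbb P^1$ of degree $2$. Its rational orbits correspond, through the covering involution, to the classes of involutions in $\PGL_2(\F_q)$. Let $r$ be the number of rational ramification points. Let $c$ be the order of the centraliser of the involution, which is also the order of the stabiliser of $\xi$ in $L_\lambda^F$. For $q$ odd, $(r,c)$ is $(2,2q-2)$ or $(0,2q+2)$. For $q$ even it is $(1,q)$.

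By (Z2), the contribution of a double coset to (\ref{mackeyfinite}) is $\sum_zh_zh'_zs_z$. Here $z$ runs over the orbits of $(L_\lambda\cap L_{\mu'})^F$ on the rational linear forms on $\g(2,2)$, and $s_z$ is the order of a stabiliser. The number $h_z$ counts the cosets $(L_\lambda\cap P_{\mu'})^Fl$ in $L_\lambda^F$ for which $l\xi$ kills $\g(2,>2)$ and restricts to an element of $z$. The number $h_z'$ is defined symmetrically, and equals $h_z$ in each case below. There are five double cosets.

For $\mu'=\lambda$ the contribution is $c$. For $\mu'=-\lambda$ it is $|L_\lambda^F|=q^2(q-1)^3(q+1)^2$.

For $\mu'=(0,-2,2)$ we have $L_\lambda\cap L_{\mu'}=T$, and $\g(2,2)$ is the root space of $\epsilon_1+\epsilon_3$. A coset is a member of the pencil spanned by $\xi$ together with a point of $\mathbb P^1(\F_q)$, and the restriction is the value of the member at the point. This is zero for $q+1$ cosets and non-zero for $q(q+1)$. The contribution is
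\[ (q+1)^2(q-1)^3+q^2(q+1)^2(q-1)^2. \]

For $\mu'=(2,0,2)$ we again have $L_\lambda\cap L_{\mu'}=T$, but now that value is required to vanish. The roots of $\g(2,2)$ are $\epsilon_2+\epsilon_3$ and $\epsilon_1$. The first coordinate is non-zero, as the pencil has no base point. The second vanishes exactly at the ramification points. The contribution is
\[ \kappa=(q+1-r)^2(q-1)+r^2(q-1)^2. \]

For $\mu'=(2,-2,0)$ we have $L_\lambda\cap L_{\mu'}=\Gm^2\times\PGL_2$. A coset is a member of the pencil, and the restriction is that quadratic form. Of the members, $r$ have a double zero, $(q+1-r)/2$ have two rational zeros, and $(q+1-r)/2$ are irreducible. The corresponding values of $s_z$ are $q(q-1)^2$, $2(q-1)^2$ and $2(q^2-1)$. The contribution is $q\kappa$.

The sum of the five contributions is
\[ (q^2-1)^2(q^3+q-1)+(q^2-1)\bigl((q+1)^2-2r(q+1)+qr^2\bigr)+c. \]
Substituting the three values of $(r,c)$ gives the result.
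\end{proof}

\end{document}
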